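# Eigenvalue bounds and explicit Euclidean sections of $\ell_q$ of optimal dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two deterministic constructions of almost isometric embeddings of $\ell_2^n$ into $\ell_q^N$ are given. In both, an eigenvalue of a graph shows that the energy of every vector is spread evenly over a family of blocks, in the way that eigenvalues bound the pseudocodeword weight of an expander code. The first construction applies to every real $q>2$ and gives $N=O(n^{q/2+\gamma})$ for any $\gamma>0$. The second gives the optimal $N=O(n^{q/2})$ for every $q>4$ that is not an even integer. Together with the known even case, this settles the explicit Dvoretzky problem for $\ell_q$ for all $q\ge4$.

## 1. Introduction

Dvoretzky's theorem says that every high-dimensional normed space has large, almost Euclidean subspaces. For $\ell_q^N$ with $2<q<\infty$ their largest dimension is of order $N^{2/q}$. Thus $\ell_2^n$ embeds in $\ell_q^N$ with distortion $1+\epsilon$ for some $N=O(n^{q/2})$, and bounded distortion requires $N=\Omega(n^{q/2})$ [1, 7]. These embeddings are random, and finding explicit ones is a long-standing problem; see [13, §2.2].

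Optimal explicit embeddings are known when $q$ is an even integer, since $|x|^q$ is then a polynomial. Rudin [19] obtained bounded distortion, and König [16] gave isometric embeddings for $q=4$. Schechtman's argument [20], which rests on deterministic spectral sparsification, gives distortion $1+\epsilon$ for all even $q$. For other $q$ one can pass to the next even integer, which gives bounded distortion with $N=O(n^{\lceil q/2\rceil})$.

Pellegrino and Teixeira [17] recently obtained the optimal dimension for all subspaces of $L_q$, $q>2$, as an existence theorem. Reis and Rothvoss [18] did so for $\ell_1$. The preprint [3] announces a deterministic algorithm for all exponents and all subspaces, which would contain our results. We have not verified that claim and do not use it, and the later papers [17, 18] treat even existence as having been open. Apart from it, we know of no explicit embedding with bounded distortion and an exponent below $\lceil q/2\rceil$.

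Our approach has a parallel in the work of Kelley and Sridhara [14] on expander codes. They show that a nonnegative vector obeying local inequalities on a good expander cannot be concentrated. They do this in two ways: by summing the local inequalities over the dominant components, and by bounding a quadratic form with an eigenvalue. We apply analogous arguments to the vector of block energies of a point of $\ell_2^n$.

Case A (Theorem 1) gives $N=O(n^{q/2+\gamma})$ for all $q>2$. Case B (Theorem 2), the main result, gives $N=O(n^{q/2})$ for all non-even $q>4$. For $2<q<4$ we fall short of the optimum by the factor $n^\gamma$.

Several ingredients are borrowed. Expander codes over the reals appear in [8], and tensor powers of a small Euclidean section in [12]. Repeated splitting into blocks by unbiased measurements is due to Indyk [11]; see also [6]. The use of isotropic subspaces follows [2], and our norm form is the one behind the norm graphs of [15].

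## 2. Preliminaries

Throughout, $q>2$ and $0<\epsilon<1$ are fixed, and $s=q/2$. If $q$ is irrational, we assume that its digits are computable in polynomial time. Finite sets carry the uniform probability measure, and $\mathbb E[f;A]=\mathbb E[f1_A]$.

**Definition 1.** An injective linear map $A:\ell_2^n\to\ell_q^N$ has *distortion* $\max\|Ay\|_q/\min\|Ay\|_q$, where both extrema are over unit vectors $y$. A family of such maps is *explicit* if a deterministic algorithm computes the matrix in time polynomial in $n$.

**Definition 2.** A *block system* is a finite family of linear maps $T_x:\mathbb R^n\to\mathbb R^m$, $x\in\Omega$, with $\mathbb E_x\|T_xy\|^2=\|y\|^2$. The *energy vector* of a unit vector $y$ is $Z(x)=\|T_xy\|^2$.

The energy vector takes the place of a pseudocodeword. Its AWGN weight, in the sense of [14], is $|\Omega|/\mathbb EZ^2$. We will need to control $\mathbb EZ^s$.

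**Lemma 1.** *Suppose that an explicit block system satisfies $\mathbb EZ^s\le1+\epsilon$ for every unit vector. Then there is an explicit embedding of $\ell_2^n$ into $\ell_q^N$ with distortion $1+O(\epsilon)$ and $N\le|\Omega|(2m)^{C}$, where $C=C(q,\epsilon)$.*

*Proof.* Let $\xi$ be uniform on a symmetric multiset of rationals whose size is a power of two and whose first $t$ moments are close to those of a standard Gaussian. Polynomials of degree less than $t$ over a finite field give $t$-wise independent copies $\xi_1,\dots,\xi_m$ on a sample space of size $O(m^t)$.

For a unit vector $z$, the first $t$ moments of $\sum z_i\xi_i$ are those of an independent sum. Its $j$th cumulant is that of $\xi$ times $\sum z_i^j$. This factor is $1$ for $j=2$ and has modulus at most $1$ for $j>2$. By the method of moments, we can therefore choose $t$ and $\xi$ so that $\mathbb E|\sum z_i\xi_i|^q$ is within a factor $1\pm\epsilon$ of its Gaussian value, for all $m$ and $z$.

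Apply this embedding of $\mathbb R^m$ to every block $T_xy$, and use $1\le\mathbb EZ^s\le1+\epsilon$. ∎

We next recall the Pauli operators. Let $V$ be a $2w$-dimensional space over $\mathbb F_2$ with a nondegenerate alternating form $\omega$. On the space $(\mathbb C^2)^{\otimes w}$ of $w$ *qubits* there are Hermitian unitaries $W(g)$, $g\in V$, with
$$W(g)W(g')=(-1)^{\omega(g,g')}W(g')W(g).$$
The product $W(g)W(g')$ is a scalar multiple of $W(g+g')$, and $W(g)$ has trace zero for $g\ne0$.

Let $G\subset V$ be an isotropic subspace. After a change of signs, $W$ is a representation of $G$. For each character $x$ of $G$, put $P_{G,x}=|G|^{-1}\sum_{g\in G}x(g)W(g)$. These are mutually orthogonal projections of rank $2^w/|G|$, and their sum is the identity. For a unit vector $y$, possibly on additional qubits, put
$$Z_G(x)=|G|\,\|P_{G,x}y\|^2,\qquad \langle g\rangle=\langle y,W(g)y\rangle .$$

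**Lemma 2.** *Let $G,G'$ be isotropic and let $y$ be a unit vector.*

(a) *If $G'\subset G$, then $\mathbb E_x\big(Z_G(x)-Z_{G'}(x|_{G'})\big)^2=\sum_{g\in G\setminus G'}\langle g\rangle^2$.*

(b) $\|P_{G,x}P_{G',x'}\|^2\le|G'\cap G^\perp|/|G'|$.

(c) *Any finite family of orthogonal projections satisfies $\sum_t\|P_ty\|^2\le\max_t\sum_{t'}\|P_tP_{t'}\|$.*

*Proof.* Part (a) is Parseval's identity. For (b), expand the middle factor of $P_{G,x}P_{G',x'}P_{G,x}$ and note that $P_{G,x}W(g)P_{G,x}=0$ unless $g\in G^\perp$. For (c), $\sum P_t$ has the same norm as the block matrix $(P_tP_{t'})$, and this is at most the largest row sum of the block norms. ∎

**Definition 3.** The *commutation matrix* of a list $(g_i)$ in $V$ is $S=\big((-1)^{\omega(g_i,g_j)}\big)$.

The following eigenvalue bound is a special case of the Lovász-number bound of [5, 9].

**Lemma 3.** $\sum_i\langle g_i\rangle^2\le\lambda_{\max}(S)$.

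*Proof.* Put $y_i=\langle g_i\rangle W(g_i)y$ and $M_{ij}=\operatorname{Re}\langle y_i,y_j\rangle$. The matrix $M$ is positive semidefinite, has trace $\sigma=\sum\langle g_i\rangle^2$, and vanishes wherever $S_{ij}=-1$. Hence
$$\sigma^2=\Big\langle y,\sum y_i\Big\rangle^2\le\sum_{i,j}M_{ij}=\operatorname{tr}(SM)\le\lambda_{\max}(S)\,\sigma .\qquad∎$$

## 3. Case A

Here $q>2$ is arbitrary. The coordinates of a tensor power are placed on the vertices of an expander, and the blocks are the neighborhoods.

### 3.1. Tensor powers

**Lemma 4** (cf. [1, 12]). *There is $C_0=C_0(q)$ with the following property. For each $m$ there are a perfect square $M\le C_0m^s$ and an $M\times m$ matrix $B$ such that, for all $t\ge1$,*
$$\|B^{\otimes t}y\|_{L_2}=\|y\|,\qquad\|B^{\otimes t}y\|_{L_q}\le C_0^t\|y\| .$$

*Proof.* Let $M$ be the least square above $100m^s$, and let $\Gamma$ be an $M\times m$ Gaussian matrix. By the standard estimates in [4], with positive probability $\|\Gamma\|_{2\to q}=O(\sqrt m+M^{1/q})$ and all singular values of $\Gamma$ are at least $\sqrt M/2$. Then $B=\sqrt M\,\Gamma(\Gamma^T\Gamma)^{-1/2}$ works for $t=1$.

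For larger $t$, write $y=\sum e_i\otimes y_i$ and $f_i=B^{\otimes(t-1)}y_i$. By Minkowski's inequality,
$$\|B^{\otimes t}y\|_{L_q}\le C_0\Big\|\Big(\sum f_i^2\Big)^{1/2}\Big\|_{L_q}\le C_0\Big(\sum\|f_i\|_{L_q}^2\Big)^{1/2},$$
and the claim follows by induction. ∎

### 3.2. Distortion

**Theorem 1.** *For every $q>2$ and all $\gamma,\epsilon>0$, there is an explicit embedding of $\ell_2^n$ into $\ell_q^N$ with distortion at most $1+\epsilon$ and $N=O(n^{q/2+\gamma})$.*

*Proof.* Let $m$ be a constant chosen below, so that $B$ is one fixed matrix. We may assume $n=m^t$. For a unit vector $y$ put $f=B^{\otimes t}y$. Then $\mathbb Ef^2=1$ and $\|f^2\|_{L_s}\le C_0^{2t}$.

Powers of the Margulis–Gabber–Galil graph [10, §8] give a $\Delta$-regular multigraph on the $M^t$ coordinates, with $\Delta\le(2/\lambda)^{O(1)}$, whose normalized adjacency matrix $H$ has all nontrivial eigenvalues in $[-\lambda,\lambda]$. Let $T_xy$ list the values of $f/\sqrt\Delta$ at the neighbors of $x$. The energy vector is then $Z=H(f^2)$.

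The operator $H-\mathbb E$ has norm at most $\lambda$ on $L_2$, and at most $2$ on $L_1$ and $L_\infty$. By interpolation,
$$\|Z-1\|_{L_s}\le2\lambda^{\vartheta}C_0^{2t},\qquad\vartheta=2\min(1/s,1-1/s).$$
Choose $\lambda$ so that the right side equals $\epsilon$. Lemma 1 gives distortion $1+O(\epsilon)$ with $N=O(m^{st}C_1^t)$, where $C_1$ depends on $q$ and $\epsilon$ but not on $m$. It remains to take $m^\gamma\ge C_1$. ∎

## 4. Case B

Let $q>4$ not be an even integer, and put $\beta=s-1>1$. We cut the space into smaller and smaller blocks. A step that divides the block dimension by $d$ offers $r$ different ways of cutting, called *seeds*, so it multiplies the number of blocks by $dr$. The optimal dimension allows $r=d^\beta$ on average.

### 4.1. A single step

**Definition 4.** Let $d=2^u$ and $r=d^k$, with integers $u,k\ge1$. Let $\operatorname{Nm}:\mathbb F_r\to\mathbb F_d$ be the norm and $\operatorname{Tr}$ the trace to $\mathbb F_2$. A *$(d,r)$ norm system* is a family of $\mathbb F_2$-linear maps $g_a:\mathbb F_d\to V$, $a\in\mathbb F_r$, with
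$$\omega(g_a\alpha,g_b\alpha')=\operatorname{Tr}\big(\alpha\alpha'\operatorname{Nm}(a+b)\big).$$

The images $G_a$ are isotropic, and any two distinct ones are paired nondegenerately. In particular $|G_a|=d$.

Such a system exists on at most $2^ku$ qubits. Indeed, the matrix $M=(\operatorname{Nm}(a+b))$ is symmetric with zero diagonal. It has rank at most $2^k$, since $\operatorname{Nm}(a+b)=\prod_{t<k}(a^{d^t}+b^{d^t})$. So we may take $V=\mathbb F_d^{\,r}/\ker M$ with the form $\operatorname{Tr}(x^TMx')$, and let $g_a$ be the $a$th coordinate map.

**Lemma 5.** *For a norm system and a unit vector, the function $\rho(a,x)=Z_{G_a}(x)$ satisfies $0\le\rho\le d$, $\mathbb E\rho=1$, and*
$$\mathbb E(\rho-1)^2\le\sqrt{d/r},\tag{1}$$
$$\mathbb E\big[\rho;\ \rho>(1+\delta)\sqrt d\,\big]\le\frac2{\delta r}\qquad(0<\delta\le1).\tag{2}$$
*Moreover, the commutation matrix $S_0$ of the vectors $g_a\alpha$, $\alpha\ne0$, has $\lambda_{\max}(S_0)\le\sqrt{dr}$.*

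*Proof.* Let $\psi$ be a character of $\mathbb F_d^\times$, and apply $S_0$ to a function $f(a)\psi(\alpha)$. If $\psi$ is trivial, $S_0$ acts on $f$ as $dI-J$, where $J$ is the all-ones matrix. The largest eigenvalue there is $d\le\sqrt{dr}$. Otherwise the image is
$$\mathfrak g(\psi)\,\bar\psi(\alpha)\sum_{b\ne a}\bar\psi(\operatorname{Nm}(a+b))f(b),$$
where the Gauss sum $\mathfrak g(\psi)$ has modulus $\sqrt d$. Convolution with the nontrivial character $\bar\psi\circ\operatorname{Nm}$ has norm $\sqrt r$, again by Gauss sums. So $\lambda_{\max}(S_0)\le\sqrt{dr}$, and (1) follows from Lemmas 2(a) and 3.

For (2), let $U$ be the set of pairs $(a,x)$ with $\rho>(1+\delta)\sqrt d$. Put $\sigma=\sum_U\|P_{G_a,x}y\|^2=r\,\mathbb E[\rho;U]$. Then $|U|\le\sigma\sqrt d/(1+\delta)$. Lemma 2(b),(c) gives $\sigma\le1+|U|/\sqrt d\le1+\sigma/(1+\delta)$, so $\sigma\le2/\delta$. ∎

### 4.2. The construction

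**Constants.** Let $k_-=\lfloor\beta\rfloor$, so that $k_-<\beta<2k_-$. Choose an integer $k_+>2s$ so large that $\theta=(\beta-k_-)/(k_+-k_-)$ satisfies
$$\theta<\tfrac14,\qquad\beta(\tfrac12+\theta)<k_-(1-\theta).$$
Put
$$\tau=\frac\theta{10},\qquad c_0=\tfrac12\min\big\{\tau,\ \tau(s-2),\ k_-(1-\theta)-\beta(\tfrac12+\theta)\big\},$$
$$c=\frac{c_0}{s+3},\qquad p=\Big\lceil\frac{25s}c\Big\rceil .$$
We also use a small constant $\eta=\eta(q)$ and, last of all, a large constant $L=L(q,\epsilon)$. From now on, constants in $O(\cdot)$ depend only on $q$. The symbol $o(1)$ denotes a quantity that tends to $0$ as $L\to\infty$, uniformly in $n$.

**Stages.** Regard $\mathbb R^n$ as a subspace of the space of $\ell_0=\lceil\log_2n\rceil$ qubits. As long as $\ell_{j-1}\ge L$, perform *stage* $j$, with
$$u_j=\lfloor\eta\ell_{j-1}\rfloor,\qquad d_j=2^{u_j},\qquad\ell_j=\ell_{j-1}-u_j .$$
Let $T$ be the number of stages.

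A stage consists of a *plus step* followed by a *minus step*. Their parameters are $d_\pm=2^{u_\pm}$ and $r_\pm=d_\pm^{k_\pm}$, where $u_++u_-=u_j$. Put
$$r_j=r_+r_-,\qquad\kappa_j=d_j^\beta/r_j,\qquad K_j=\kappa_1\cdots\kappa_j,\qquad K_0=1 .$$
Since $\log_2\kappa_j=(k_+-k_-)(\theta u_j-u_+)$, we can choose the integer $u_+$ so that
$$4^{-k_+}/\ell_j\le K_j\le1/\ell_j.\tag{3}$$
Then $\kappa_j=O(1)$ and $\kappa_j=d_j^{o(1)}$. Hence $d_+=d_j^{\theta+o(1)}$ and $d_-=d_j^{1-\theta+o(1)}$.

When stage $j$ is under discussion we drop its index and write
$$\delta=d^{-c},\qquad X=d^c,\qquad Y=d^\tau,\qquad\Xi=d^{4s},\qquad v=\lceil8sp\rceil u_j .$$
For small $\eta$ we have $d\le d_{j-1}\le d^{1+\theta/4}$. Thus $\Xi$ bounds the product of $d_ir_i$ over the stages $i=j-2,j-1,j$. Also $2^v\ge\Xi^{2p}$.

**Steps.** The *history* $h$ of a step is the tuple of all earlier seeds in its own stage and the preceding one. We encode it as an element of $\mathbb F_{2^v}$.

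Let $(g_a)$ be a $(d_\pm,r_\pm)$ norm system in $V$. For each pair $z=(h,a)$, let $\phi_z:\mathbb F_{d_\pm}\to\mathbb F_{2^v}$ be an $\mathbb F_2$-linear map, to be chosen in Lemma 6. Put
$$g_z\alpha=\big(g_a\alpha,\ \phi_z(\alpha),\ h\phi_z(\alpha)\big)\in V\oplus\mathbb F_{2^v}^2,$$
where the second summand has the form $\operatorname{Tr}(x_1x_2'+x_2x_1')$. Then
$$\omega(g_z\alpha,g_{z'}\alpha')=\operatorname{Tr}\big(\alpha\alpha'\operatorname{Nm}(a+a')\big)+\operatorname{Tr}\big((h+h')\phi_z(\alpha)\phi_{z'}(\alpha')\big).\tag{4}$$
For a fixed history this is again a norm system. It acts on $O(u_j)$ qubits, called the *register* of the step.

The qubits stand in a queue, and each step takes its register from the front. Given the seed $a$ and a character $x$ of $G_z=\operatorname{im}g_z$, called the *outcome*, the step applies $P_{G_z,x}$. It identifies the range isometrically with a register shorter by $u_\pm$ qubits, and sends that register to the back of the queue.

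We take $\eta$ so small that the four registers of stages $j-1$ and $j$ have total length at most $\ell_{j-2}$. These four steps then act on disjoint qubits.

**Blocks.** The sequences of seeds and outcomes form a tree, and a unit vector $y$ has an image at each node. Let $Z$ be the squared norm of this image, multiplied by the factor by which the dimension has fallen. The correspondingly scaled maps at the leaves form a block system.

Each step multiplies $Z$ by a ratio that obeys Lemma 5, conditionally on the past. Nodes with $Z=0$ contribute nothing to the moments below, and we ignore them.

### 4.3. Consecutive steps

**Definition 5.** A *window* of stage $j$ is a run of consecutive steps that begins in stage $j-1$ or $j$ and ends with the minus step of stage $j$. We write $D$ and $R$ for the products of the parameters $d_\pm$ and $r_\pm$ over the window. The products over its steps before $l$ and from $l$ on are $D_{<l},R_{<l}$ and $D_{\ge l},R_{\ge l}$.

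Fix the node at which a window starts. Since the registers are disjoint, a seed sequence determines an isotropic subspace of size $D$, the direct sum of those of its steps. Each terminal node $t$ corresponds to a projection $P_t$ of such a subspace, and $P_t$ is a tensor product over the registers.

For every seed sequence, list the elements of its subspace whose last component is nonzero. Let $S$ be the commutation matrix of the combined list.

**Lemma 6.** *The maps $\phi_z$ can be chosen in polynomial time so that the following hold for every window and starting node.*

(a) $\lambda_{\max}(S)\le X\sqrt{DR}$.

(b) *If the paths to $t$ and $t'$ separate at step $l$, then $\|P_tP_{t'}\|\le X/\sqrt{D_{\ge l}}$.*

*Proof.* We treat the steps in order. Let $d_*$ be the number of outcomes of the current step. First let its maps $\phi_z$ be independent and uniformly random.

*Kernels.* For $z,z'$ with different histories, let $\nu$ be the size of the kernel of the bilinear form (4). If $\phi_z$ is injective, this form is uniformly distributed. A $p$-tuple of vectors of rank $i$ then lies in the kernel with probability $d_*^{-i}$, and there are $O(d_*^i)$ such tuples. Injectivity fails with probability at most $d_*2^{-v}\le d_*^{-p}$. Hence
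$$\mathbb E\nu^p=O(1).\tag{5}$$
Our final choice will give $\nu^p=O(\Xi^2)$ for all pairs. We may therefore assume $\nu^p=O(\Xi^4)$ at the earlier steps of any window. Note that the sign matrix of the form (4) has norm $\sqrt{d_*\nu}$.

*Eigenvalues.* Suppose that the current step ends a window. Write $S=S_*+\sum_lS_l$, where $l$ runs over the earlier steps of the window. Here $S_l$ keeps the entries whose seed sequences first differ at $l$, and $S_*$ keeps those whose seed sequences agree before the last step.

The matrix $S_*$ is a direct sum of copies of $J\otimes S_0$. Every step has $d_\pm\le r_\pm$, so Lemma 5 gives $\lambda_{\max}(S_*)\le\sqrt{DR}$.

Divide $S_l$ into blocks indexed by pairs of seed sequences. Each nonzero block is a tensor product over the steps. The steps before $l$ give all-ones matrices, and step $l$ gives a Hadamard matrix. So the block has norm at most
$$D_{<l}\sqrt{D_{\ge l}}\ \prod_{\text{steps after }l}\sqrt\nu .\tag{6}$$

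Expand $\operatorname{tr}S_l^{2p}$ over closed walks of seed sequences. Suppose that a walk uses some unordered pair exactly once, and let $z,z'$ be the labels of that pair at the last step. Fix all maps except $\phi_z$ and $\phi_{z'}$. Each scalar term of the walk is then a sign with exponent
$$\operatorname{Tr}\big((h+h')\phi_z(\alpha)\phi_{z'}(\alpha')\big)+\text{an affine function of }(\phi_z,\phi_{z'}),$$
where $h\ne h'$ and $\alpha,\alpha'\ne0$. The average over $\phi_{z'}$ vanishes for all but at most one value of $\phi_z(\alpha)$. So the term has expectation at most $2^{-v}$ in modulus. There are at most $\Xi^{2p}\le2^v$ terms, so these walks contribute at most $1$.

Every other walk visits at most $p+1$ seed sequences, all of which agree before step $l$. There are $O(R\,R_{\ge l}^p)$ such walks. Each contributes at most $D$ times the product of its block norms. At most two steps lie strictly between $l$ and the last step. By (5), (6), Hölder's inequality and $D_{<l}\le R_{<l}$,
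$$\mathbb E\operatorname{tr}S_l^{2p}=O\big(DR\,\Xi^8(D_{<l}^2D_{\ge l}R_{\ge l})^p\big)=O\big(\Xi^9(DR)^p\big).\tag{7}$$

*Derandomization.* The matrices $S_l$ depend only on seeds from stages $j-2$, $j-1$ and $j$. So (5) and (7) concern $O(\Xi^2)$ nonnegative quantities. Divide each by the bound on its expectation, and add them.

We have $\nu=d_*^{-1}\sum_{\alpha,\alpha'}(-1)^{\omega(g_z\alpha,g_{z'}\alpha')}$. Hence the total is a linear combination of polynomially many signs, each with an exponent of degree at most two in the entries of the maps. The mean of such a sign is computable in polynomial time, by reducing the exponent to normal form over $\mathbb F_2$.

The method of conditional expectations therefore finds maps for which the total is $O(\Xi^2)$. For these maps,
$$\nu^p=O(\Xi^2),\qquad\|S_l\|=O\big(\Xi^{6/p}\sqrt{DR}\big).$$
Since $\Xi^{6/p}\le X^{24/25}$, part (a) follows for large $L$.

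For (b), if the two seeds at step $l$ are equal, then the outcomes differ and $P_tP_{t'}=0$. Otherwise apply Lemma 2(b) to each register from $l$ on. This gives the bound $D_{\ge l}^{-1/2}\prod\sqrt\nu$, where the product is over at most three steps and is $O(\Xi^{6/p})$. ∎

Let $Q$ be the factor by which $Z$ is multiplied over the window. Let $Q^-$ be the factor without the last step, and $Q_{\ge l}$ the factor from step $l$ on. Call a terminal node *dominant* if $Q_{\ge l}\ge Y\sqrt{D_{\ge l}}$ for every step $l$ of the window.

**Lemma 7.** *Conditionally on the starting node,*
$$\mathbb E(Q-Q^-)^2\le X\sqrt{D/R},\tag{8}$$
$$\mathbb E[Q;\ \text{dominant}]\le(1+\delta)/R.\tag{9}$$

*Proof.* Inequality (8) follows from Lemmas 2(a), 3 and 6(a).

For (9), let $y$ be the normalized vector at the starting node. Then $R\,\mathbb E[Q;\text{dominant}]=\sum_{t\text{ dominant}}\|P_ty\|^2$. Let $\sigma$ be the maximum of this sum over all windows of stage $j$ and all starting nodes.

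Each dominant node has $\|P_ty\|^2\ge Y/\sqrt D$. Applied to the shorter windows, this shows that a node just before step $l$ has at most $\sigma\sqrt{D_{\ge l}}/Y$ dominant descendants.

Now apply Lemma 2(c), grouping the nodes $t'\ne t$ by the step at which they separate from $t$. Lemma 6(b) gives $\sigma\le1+4\sigma X/Y$. Since $X/Y\le\delta^2$, we get $\sigma\le1+\delta$. ∎

### 4.4. Moments of the energy vector

Let $\rho_+$ and $\rho_-$ be the ratios of the two steps of a stage, and put $\rho=\rho_+\rho_-\le d$.

**Definition 6.** On a given path, a stage is

- *flat* if $\rho\le1+\delta$;
- a *half spike* if $d_\pm^{1/4}\le\rho_\pm\le(1+\delta)\sqrt{d_\pm}$ for both signs;
- a *full spike* if $\rho\ge d^{1-\tau}$;
- *irregular* otherwise.

The number of stages is unbounded, so the leading constants in the next lemma must be $1$.

**Lemma 8.** *Conditionally on the node at which the stage starts:*

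(a) $\mathbb E[\rho^s;\ \text{full spike}]\le(1+\delta)\kappa$;

(b) $\mathbb E[\rho^s;\ \text{half spike}]\le(1+O(\delta))\sqrt\kappa$;

(c) $\mathbb E[\rho^s;\ \text{irregular}]\le\delta$.

*Proof.* If $\rho>d^{1/2+\theta}$, then $\rho\ge Y\sqrt d$ and $\rho_-\ge\rho/d_+\ge Y\sqrt{d_-}$. So the path is dominant in the two-step window. Part (a) follows from (9) and $\rho^s\le d^\beta\rho$.

For either sign, (1) and $d_\pm^{-1/4}\le\delta$ give
$$\mathbb E\big[\rho_\pm^s;\ d_\pm^{1/4}\le\rho_\pm\le(1+\delta)\sqrt{d_\pm}\,\big]\le(1+O(\delta))\,d_\pm^{(s-2)/2}\,\mathbb E(\rho_\pm-1)^2\le(1+O(\delta))\sqrt{d_\pm^\beta/r_\pm}.\tag{10}$$
Applying this to the minus step and then to the plus step proves (b).

For (c) we consider four cases. We show that each contributes $O(\delta^{-s}Xd^{-c_0})=O(\delta^2)$.

*Case 1: $1+\delta<\rho\le d^{1/2-\tau}$.* Here
$$\rho\le\frac2\delta\big(|\rho_+-1|+\max(\rho-\rho_+,0)\big).$$
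By (1) and $k_+>2s$,
$$\mathbb E|\rho_+-1|^s\le d_+^{s-2}\sqrt{d_+/r_+}\le1/d_+ .\tag{11}$$
By (8), the $s$th moment of $\max(\rho-\rho_+,0)$ on this event is at most
$$d^{(1/2-\tau)(s-2)}X\sqrt{d/r}=X\sqrt\kappa\,d^{-\tau(s-2)}.$$

*Case 2: $d^{1/2+\theta}<\rho<d^{1-\tau}$.* The path is dominant, so by (9) the contribution is at most $2\kappa d^{-\tau\beta}$.

*Case 3: $d^{1/2-\tau}<\rho\le d^{1/2+\theta}$ and $\rho_->(1+\delta)\sqrt{d_-}$.* By (2), the contribution is at most
$$\frac{2d^{\beta(1/2+\theta)}}{\delta r_-}=O(\delta^{-1}d^{-c_0}).$$

*Case 4: $d^{1/2-\tau}<\rho\le d^{1/2+\theta}$ and $\rho_-\le(1+\delta)\sqrt{d_-}$.* Then
$$\rho_-\ge d^{1/2-\tau}/d_+\ge d_-^{1/4},\qquad\rho_+\ge\tfrac12d^{-\tau}\sqrt{d_+}\ge d_+^{1/4}.$$
The stage is not a half spike, so $\rho_+>(1+\delta)\sqrt{d_+}$. By (10) for the minus step and (2) for the plus step, the contribution is at most
$$\frac{2d_+^\beta}{\delta r_+}\cdot2\sqrt{\frac{d_-^\beta}{r_-}}=\frac{4\sqrt\kappa}\delta\sqrt{\frac{d_+^\beta}{r_+}}\le\frac{4\sqrt\kappa}{\delta d_+}.\qquad∎$$

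By itself, Lemma 8 would allow a constant loss at every stage. The next lemma shows that spikes matter only in runs that begin at the root. Primes refer to stage $j-1$.

**Lemma 9.** *Conditionally on the node at which stage $j-1$ starts, each of the following events contributes at most $\delta$ to $\mathbb E(\rho'\rho)^s$:*

(a) *stage $j-1$ is flat and stage $j$ is a half spike;*

(b) *stage $j-1$ is flat or a half spike, and stage $j$ is a full spike.*

*Proof.* For (a), use the four-step window. On the event, $Q=\rho'\rho\le8\sqrt d$. Also $\rho_-\ge2$, so $Q\le2(Q-Q^-)$. By (8), the contribution is
$$O\Big(d^{(s-2)/2}X\sqrt{\frac{dd'}{rr'}}\Big)=O\big(X\sqrt{\kappa\kappa'}\,(d')^{-(s-2)/2}\big)=O(\delta^2).$$

For (b), first consider the paths with $\rho'_-<d^{-\tau}$. By (11), $\mathbb E(\rho'_+)^s=O(1)$. With Lemma 8(a), these paths contribute $O(d^{-\tau s})=O(\delta^2)$.

On the remaining paths, the bound $d'_-\le d^{1-3\theta/4}$ gives
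$$\rho'_-\rho\ge d^{1-2\tau}\ge Y\sqrt{d'_-d}.$$
These paths are therefore dominant in the window of the last three steps. On the event we also have $\rho'\le4\sqrt{d'}$. By (9) and $\mathbb E\rho'_+=1$, they contribute at most
$$\big(4\sqrt{d'}\,d\big)^\beta\,\frac2{r'_-r}=O\Big(\frac{(d')^{\beta/2}}{r'_-}\Big)=O(d^{-c_0})=O(\delta^2).\qquad∎$$

### 4.5. Distortion

**Theorem 2.** *Let $q>4$ not be an even integer, and let $\epsilon>0$. There is an explicit embedding of $\ell_2^n$ into $\ell_q^N$ with distortion at most $1+\epsilon$ and*
$$N\le C(q,\epsilon)\,n^{q/2}.$$

*Proof.* If there are no stages, then $n$ is bounded and Lemma 1 suffices. Otherwise fix a unit vector. Let $Z_j$ be its energy vector after stage $j$, and put $\mu_j=\mathbb EZ_j^s$.

Let $F_j$, $H_j$ and $I_j$ be the parts of $\mu_j$ on which stage $j$ is a full spike, a half spike and irregular, respectively. Put $\mu_0=F_0=1$ and $\mu_{-1}=H_0=I_0=0$. Lemmas 8 and 9 give
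$$\begin{aligned}
I_j&\le\delta_j\mu_{j-1},\\
F_j&\le(1+\delta_j)\,\kappa_j\,(F_{j-1}+I_{j-1})+\delta_j\mu_{j-2},\\
H_j&\le(1+O(\delta_j))\sqrt{\kappa_j}\,(H_{j-1}+F_{j-1}+I_{j-1})+\delta_j\mu_{j-2},\\
\mu_j&\le(1+\delta_j)^s\mu_{j-1}+F_j+H_j+I_j .
\end{aligned}$$

The numbers $\ell_j$ decrease geometrically to $\ell_T\in[L/2,L)$, and $\delta_j$ is exponentially small in $\ell_j$. By (3),
$$\sum_{j\ge1}\sqrt{K_j}=o(1),\qquad\sum_{j\ge1}\delta_j/K_j=o(1).\tag{12}$$

Assume inductively that $\mu_i\le2$ for $i<j$. Since $\kappa_i=O(1)$ and $\delta_i$ is nondecreasing in $i$, for $i\le j$ we have
$$\frac{F_i}{K_i}\le(1+\delta_i)\frac{F_{i-1}}{K_{i-1}}+O\Big(\frac{\delta_i}{K_i}\Big).$$
So $F_i=O(K_i)$ by (12). In the same way,
$$\frac{H_i}{\sqrt{K_i}}\le(1+O(\delta_i))\frac{H_{i-1}}{\sqrt{K_{i-1}}}+O\Big(\sqrt{K_{i-1}}+\frac{\delta_i}{K_i}\Big),$$
so $H_i=O(\sqrt{K_i})$. The recursion for $\mu_j$ and (12) now give $\mu_j\le1+o(1)$. This closes the induction, and $\mu_T\le1+\epsilon$ for large $L$.

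The blocks have real dimension at most $2^{L+1}$. By (3), their number is
$$\prod_jd_jr_j=\frac{(\prod_jd_j)^s}{K_T}\le4^{k_+}L\,(2n)^s .$$
Each block map is a product of $2T$ explicit matrices of size at most $2n$, so it is computable in polynomial time to polynomially many bits. Lemma 1 completes the proof, after rescaling $\epsilon$. ∎

**Remark 1.**

- The order $n^{q/2}$ cannot be improved, even by non-explicit embeddings [1, 7]. With the even case [20], Theorem 2 covers every real $q\ge4$.
- The hypothesis $q>4$ is essential to the proof. The eigenvalue bound (1) is small only when $r>d$, whereas for $q<4$ the optimal dimension forces $r<d$ on average.

We expect that the loss in Theorem 1 can also be removed in the remaining range.

**Conjecture 1.** *Theorem 2 holds for $2<q<4$.*

## 5. Conclusions

Eigenvalue and dominant-component arguments, of the kind used to bound pseudocodeword weights, were applied to the block energies of Euclidean vectors. They give explicit $(1+\epsilon)$-Euclidean subspaces of $\ell_q^N$ of the optimal dimension $\Theta(N^{2/q})$ for all non-even $q>4$. For $2<q<4$ they give dimension $\Omega(N^{2/q-\gamma})$ for every $\gamma>0$. The exact order in that range remains open. We have not tried to optimize the dependence on $\epsilon$.
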